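# Tame families of Stein manifolds: Lie structure groups, Stein subdomains, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič and Lárusson proved that tameness of a family of Stein manifolds passes to bundles associated with a "good" action of a complex Lie group. We prove this for every finite-dimensional real Lie group and every action, whenever the total spaces are Stein. The statement fails for $\operatorname{Aut}(\mathbb C^2)$. We also replace their theorems on complements of hypersurfaces by a necessary and sufficient condition for arbitrary Stein open subsets. Finally, we construct a nontame deformation of the Koras–Russell cubic, and a nontame holomorphic deformation of every strongly pseudoconvex domain in a Stein manifold of dimension at least two.

## 1. Introduction

Let $T$ be a topological space with a base point $0$. "Eventually" means for all $t$ in some neighbourhood of $0$. Families $J_t$ of complex structures are smooth and depend continuously on $t$ in $C^\infty_{\rm loc}$. We write $\widehat K_Y$ for the $\mathcal O(Y)$-hull of a compact set $K\subset Y$.

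Let $D_t\subset (X,J_t)$ be Stein open sets such that each compact subset of $D_0$ eventually lies in $D_t$. The family $D_t$ is **tame at $0$** if, for every compact $K\subset D_0$, the hulls $\widehat K_{D_t}$ eventually lie in any given neighbourhood of $\widehat K_{D_0}$. For $D_t=X$ this is the definition of Forstnerič and Sigurðardóttir [FS], who showed that tameness is the condition under which the Oka–Weil theorem and the Oka principle hold in families.

### Previous results

The best results known to me are the following.

* **Bundles** [FL, Theorem 3.6]. Let a *complex* Lie group $G$ act effectively on a Stein manifold $F$. Assume the action is *good*: every holomorphic $G$-bundle with fibre $F$ over every Stein manifold is Stein. If $T$ is locally compact Hausdorff, the associated family of $G$-bundles over a tame family is tame. The proof uses Grauert's Oka principle to identify nearby bundles and, as the authors note, does not cover bounded domains as fibres. Problem 3.1 of [FL] asks for the conditions under which a family of bundles with Stein total spaces is tame.
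* **Subdomains** [FL, Theorems 4.2 and 4.7]. Complements of smooth hypersurfaces moved by ambient diffeomorphisms, in a tame family or in $\mathbb{CP}^n$, form a tame family.
* **Nontame deformations** exist for $\mathbb C^n$ and bounded convex domains, $n\ge2$ [FS]; for products with $\mathbb C^2$ and cylinders over contractible flexible affine manifolds [FL]; and for $SL_n(\mathbb C)$ [HKR]. Problems 1.2 and 1.5 of [FL] ask for a nontame *holomorphic* family, and for nontame deformations of arbitrary Stein manifolds, of strongly pseudoconvex domains, and of the Koras–Russell cubic
$$\mathrm{KR}=\{x^2y+x+w^2+u^3=0\}\subset\mathbb C^4 .$$

### New results

Let a topological group $G$ act continuously by biholomorphisms on a complex manifold $F$. Let $\pi:E\to X$ be a smooth fibre bundle, with families $\widetilde J_t$ on $E$ and $J_t$ on $X$. We call $E_t=(E,\widetilde J_t)$ a **continuous family of holomorphic $G$-bundles** at $0$ if $X$ has an open cover $\{U_a\}$ with the following properties.

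1. For each $a$ there are, eventually, biholomorphic trivialisations $\tau_{a,t}:E_t|_{U_a}\to(U_a,J_t)\times F$.
2. We have $\tau_{a,t}\tau_{b,t}^{-1}(x,y)=(x,g_{ab,t}(x)y)$, with $g_{ab,t}:U_a\cap U_b\to G$ continuous.
3. As $t\to0$, the maps $\tau_{a,t}^{\pm1}$ and $g_{ab,t}$ converge locally uniformly to $\tau_{a,0}^{\pm1}$ and $g_{ab,0}$.

**Theorem 1.** *Let $G$ be any finite-dimensional real Lie group acting on $F$ by biholomorphisms. Let $E_t\to (X,J_t)$ be a continuous family of holomorphic $G$-bundles with Stein total spaces. If $(X,J_t)$ is a Stein family which is tame at $0$, then $E_t$ is tame at $0$.*

This contains [FL, Theorem 3.6]. Over relatively compact sets, the structures considered there are pullbacks of $\widetilde J_0$ by a continuous family of $G$-bundle maps, so they satisfy 1–3.

In Theorem 1 the group need not be complex, the action need not be good, and $T$ is arbitrary. One may take $G=\operatorname{Aut}(F)$ for any Kobayashi hyperbolic $F$, in particular any bounded domain, and for any Riemann surface. The theorem covers flat bundles with varying monodromy, where nearby bundles need not be isomorphic even over compact sets. Steinness of $E_t$ is needed to speak of tameness. It is automatic if $F$ is an open Riemann surface [M], or a bounded Stein domain in $\mathbb C^n$ with $b_1=0$ [Si].

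For subdomains, consider a net $t_\nu\to0$ and an open set $D\subset X$. Write $D_{t_\nu}\to D$ if

* each compact subset of $D$ eventually lies in $D_{t_\nu}$, and
* each neighbourhood of each point of $X\setminus D$ eventually meets $X\setminus D_{t_\nu}$.

This is convergence of the complements in the Fell topology, which is compact, so every net has a convergent subnet. We call such a $D$ a **limit** of the family. Every limit contains $D_0$.

**Theorem 2.** *Let $(X,J_t)$ be a Stein family which is tame at $0$, or let $X=\mathbb{CP}^n$ with its standard structure. Let $D_t\subset(X,J_t)$ be Stein open sets such that each compact subset of $D_0$ eventually lies in $D_t$. Then $D_t$ is tame at $0$ if and only if $D_0$ is Runge in every limit of the family. In particular, the family is tame at $0$ if $D_t\to D_0$.*

This contains [FL, Theorems 4.2 and 4.7]. It also applies to $D_t=X\setminus H_t$ whenever the hypersurfaces $H_t$ have local equations converging locally uniformly to those of $H_0$, since then $D_t\to D_0$ by Hurwitz's theorem. The $H_t$ may be singular and may change their topological type.

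The next theorem shows that finite dimensionality cannot be dropped from Theorem 1, and it solves [FL, Problem 1.5].

**Theorem 3.**

*(a) There is a family of holomorphic $\operatorname{Aut}(\mathbb C^2)$-bundles with fibre $\mathbb C^2$ over the fixed base $\mathbb C$, smooth in $t\in\mathbb R$, which is not tame at $0$. Each bundle is holomorphically trivial, and the transition maps are polynomial automorphisms of degree at most two with Jacobian one.*

*(b) Let $Y$ be a smooth affine variety with a regular function $z:Y\to\mathbb C$. Suppose that $z^{-1}(S)\cong S\times\mathbb C^2\times N$ over a nonempty Zariski open set $S\subset\mathbb C$, with $N\neq\emptyset$. Then $Y$ has a smooth deformation $J_t$, $t\in\mathbb R$, through affine varieties, which is not tame at $0$.*

*(c) The cubic $\mathrm{KR}$ has such a deformation in which every member is biholomorphic to $\mathrm{KR}$.*

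The last theorem solves [FL, Problem 1.2(a)] and the second question of Problem 1.2(b).

**Theorem 4.** *Let $D$ be a smoothly bounded, relatively compact, strongly pseudoconvex domain in a Stein manifold of dimension $n\ge2$. There is a smoothly trivial holomorphic submersion $Z\to\mathbb C$, with Stein fibres and central fibre $D$, whose fibres form a family that is not tame at $0$.*

We do not settle whether *every* Stein manifold of dimension at least two has a nontame deformation.

## 2. Preliminaries

We abbreviate plurisubharmonic to psh and allow the constant $-\infty$. We use two known facts.

**(F1)** Let $K$ be a compact set in a Stein manifold $Y$, and let $W$ be an open neighbourhood of $\widehat K_Y$. Then $\widehat K_W=\widehat K_Y$, and $\max_{\widehat K_Y}u=\max_Ku$ for every psh function $u$ on $W$.

This follows from the Oka–Weil theorem and the equality of holomorphic and psh hulls in a Stein neighbourhood of $\widehat K_Y$; see [H, §§4.3, 5.2].

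**(F2)** Let $(X,J_0)$ be Stein and $\Omega\Subset X$ open. Eventually there are biholomorphisms $\Psi_t$ from $(\Omega,J_0)$ onto open subsets of $(X,J_t)$, with $\Psi_t\to\Psi_0=\mathrm{id}$ uniformly. Each compact subset of $\Omega$ eventually lies in $\Psi_t(\Omega)$.

These are the inverses of the maps in the parametric Hamilton theorem [FS, Theorem 3.1], applied on a larger strongly pseudoconvex domain.

**Lemma 5** (cf. [FS, Proposition 5.3]). *The family $D_t$ is tame at $0$ if and only if, for each compact $K\subset D_0$, the hulls $\widehat K_{D_t}$ eventually lie in a fixed compact subset of $D_0$.*

*Proof.* Necessity is clear. Conversely, suppose the hulls lie in a compact set $L\subset D_0$, and let $U$ be a neighbourhood of $\widehat K_{D_0}$. By [H, Theorem 5.1.6] there is a smooth strictly psh function $\phi$ on $D_0$ which is negative on $K$ and positive outside $U$. Eventually $\phi$ is $J_t$-psh on a fixed neighbourhood of $L$. By (F1), $\widehat K_{D_t}\subset\{\phi<0\}\subset U$. ∎

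The next lemma is classical in substance; the idea goes back to Cartan–Thullen and Hirschowitz [Hi].

**Lemma 6.** *Let $\xi_1,\dots,\xi_N$ be holomorphic vector fields on a Stein manifold $Y$, and put $\lambda\cdot\xi=\sum\lambda_k\xi_k$. Let $\delta(y)\in(0,\infty]$ be the largest $r$ such that, for every unit vector $\lambda\in\mathbb C^N$, the integral curve of $\lambda\cdot\xi$ through $y$ exists on the disc $|\zeta|<r$. Then $-\log\delta$ is psh, and the map $(y,\lambda)\mapsto\exp(\lambda\cdot\xi)y$ is holomorphic on $\{|\lambda|<\delta(y)\}$.*

*Proof.* Let $\delta_\lambda$ be the corresponding radius for a single unit vector $\lambda$. Holomorphic dependence on initial values and parameters gives the last assertion. With compactness of the sphere, it also shows that $\delta_\lambda$ and $\delta=\inf_\lambda\delta_\lambda$ are positive and lower semicontinuous.

Let $\iota:Y\to\mathbb C^m$ be a closed embedding. The image of the integral curve has Taylor series $\sum a_k(y)\zeta^k$, where $a_k=(\lambda\cdot\xi)^k\iota/k!$ is holomorphic on $Y$. By the identity theorem, the sum lies in $\iota(Y)$ and solves the differential equation on its whole disc of convergence. Hence
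$$-\log\delta_\lambda=\limsup_{k\to\infty}\tfrac1k\log|a_k| .$$
The psh functions on the right are locally uniformly bounded above, by Cauchy's estimates. The left side is upper semicontinuous, so it is psh. The upper semicontinuous function $-\log\delta=\sup_\lambda(-\log\delta_\lambda)$ is then psh as well. ∎

## 3. Proof of Theorem 1

We compare $E_t$ with $E_0$ chart by chart. The comparisons differ by small elements of $G$, but such elements can move points near infinity very far. We absorb this error by maximising an exhaustion function of $E_0$ over small complex orbits, and then glue by maxima in the manner of Stehlé [St].

Fix a compact set $K\subset E$ and write $\widehat K_t=\widehat K_{E_t}$.

**Step 1: local comparisons.** The set $\pi(\widehat K_t)$ lies in the $J_t$-hull of $\pi(K)$, hence eventually in a fixed compact set. Let $L$ be a compact neighbourhood of that set. Embed $(X,J_0)$ as a closed submanifold of a Euclidean space. Choose $r>0$ and finitely many points $a_i\in L$ such that each $B_i=\{x\in X:|x-a_i|<r\}$ has closure in a trivialising set $U_i$, and
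$$L\subset W:=\bigcup_i\{x\in X:|x-a_i|<r/2\}.$$
Choose an open set $\Omega\Subset X$ containing every $\overline B_i$, and take $\Psi_t$ from (F2). Put $\pi_t=\Psi_t^{-1}\circ\pi$. Eventually $\widehat K_t\subset\pi_t^{-1}(L)$, and we have biholomorphisms
$$\theta_i=\tau_{i,0}^{-1}\circ(\Psi_t^{-1}\times\mathrm{id})\circ\tau_{i,t}:\ \pi_t^{-1}(B_i)\longrightarrow E_0|_{B_i},\qquad \pi\circ\theta_i=\pi_t .$$

By property 3, the sets $\theta_i(K\cap\pi_t^{-1}B_i)$ eventually lie in a fixed compact set $Q\subset E_0$. Likewise, the preimages under $\theta_i$ of a fixed compact set eventually lie in a fixed compact set. Let $\phi$ be a continuous psh exhaustion of $E_0$. By Lemma 5, it suffices to find a constant $C$ such that eventually
$$\phi\circ\theta_i\le C\quad\text{on }\widehat K_t\cap\pi_t^{-1}(B_i),\text{ for all }i.\tag{1}$$

For $x\in B_i\cap B_j$, let $h_{ij}(x)$ be the automorphism $\theta_i\theta_j^{-1}$ of the fibre $E_{0,x}$. In the trivialisation $\tau_{i,0}$ it is given by
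$$g_{ij,t}(\Psi_t(x))\,g_{ij,0}(x)^{-1}\in G .$$
This element tends to $1$ as $t\to0$, uniformly in $x$.

**Step 2: vertical vector fields.** Let $\mathfrak h$ be the complex span of the fundamental vector fields of $G$ on $F$. It is a finite-dimensional Lie algebra of holomorphic vector fields, on which $G$ acts continuously by push-forward. Its elements need not be complete.

The copies $V_x$ of $\mathfrak h$ on the fibres $E_{0,x}$ form a holomorphic vector bundle $V\to(X,J_0)$. Indeed, for $\xi\in\mathfrak h$ the vector $(g_{ab,0}(x)_*\xi)(y)$ is holomorphic in $x$, and point evaluations span $\mathfrak h^*$.

By Cartan's Theorem A, there are holomorphic sections $\xi_1,\dots,\xi_N$ spanning $V$ over $\overline\Omega$. They define there a continuous norm
$$\|v\|=\min\{|\lambda|:\lambda\cdot\xi(x)=v\},\qquad v\in V_x .$$
Regard the $\xi_k$ as vertical vector fields on $E_0$, and let $\delta$ be the function of Lemma 6. For $e\in E_{0,x}$, it is the common radius of existence at $e$ of the fields $v\in V_x$ with $\|v\|\le1$.

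Eventually the linear maps $h_{ij}(x)_*$ of $V_x$ and their inverses have norm at most $2$. Biholomorphisms carry integral curves to integral curves, so
$$\delta\circ\theta_i\ge\tfrac12\,\delta\circ\theta_j\quad\text{over }B_i\cap B_j.\tag{2}$$
Using the exponential chart of $G$, we can also write
$$h_{ij}(x)=\exp\eta_{ij}(x),\qquad\eta_{ij}(x)\in V_x,\qquad\sup_x\|\eta_{ij}(x)\|\to0\ \text{ as }t\to0.\tag{3}$$

Finally, there is $r_0>0$ with the following property. If $x\in\overline\Omega$, $e\in E_{0,x}$, and $v,\eta\in V_x$ satisfy $2(\|v\|+\|\eta\|)<\min(r_0,\delta(e))$, then
$$\exp(v)\exp(\eta)e=\exp(v*\eta)e,\qquad\|v*\eta\|\le2(\|v\|+\|\eta\|).\tag{4}$$
Here $*$ is the Campbell–Hausdorff product, with the sign convention for left actions.

To see this, note that the brackets on the spaces $V_x$ are uniformly bounded. So the local group law is defined, and satisfies the estimate, on balls of a uniform radius. The orbit map $w\mapsto\exp(w)e$ is holomorphic on the ball $\|w\|<\min(r_0,\delta(e))$. By Lie's second theorem, near $w=0$ it relates the right-invariant field determined by $v$ to the field $v$. By the identity theorem it does so on the whole ball. It therefore sends $\zeta\mapsto(\zeta v)*\eta$, $|\zeta|\le1$, to an integral curve of $v$. This proves (4).

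**Step 3: gluing.** Choose $A>0$ with $\exp(3Ar^2/4)>4$. Define holomorphic functions
$$f_i(x)=\exp\big(A(2\langle x,a_i\rangle-|a_i|^2)\big),\qquad |f_i(x)|=\exp\big(A(|x|^2-|x-a_i|^2)\big).$$
Fix constants with $0<m\le|f_i|\le M$ on $\overline\Omega$. From now on $x=\pi_t(e)$.

Let $O\subset\pi_t^{-1}(W)$ be open, and let $u_i$ be psh on $O\cap\pi_t^{-1}(B_i)$. Suppose that
$$u_i(e)\le u_j(e)\quad\text{whenever both are defined and }|f_j(x)|\ge4|f_i(x)|.\tag{5}$$
Then $u(e)=\max\{u_i(e):x\in B_i\}$ is psh on $O$.

Indeed, given $x_0\in W$, choose $j$ with $|x_0-a_j|<r/2$. If $x_0\notin B_i$, then $|f_j|>4|f_i|$ near $x_0$, so $u_i$ may be omitted from the maximum there. Over a neighbourhood of $x_0$, the function $u$ is thus the maximum of a fixed finite set of psh functions.

**Step 4: the flows exist for a uniform time on the hull.** By Lemma 6, the functions
$$u_i(e)=\log|f_i(x)|-\log\delta(\theta_ie)$$
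are psh, and by (2) they satisfy (5). They glue to a psh function $u$ on $\pi_t^{-1}(W)$.

Choose $d>0$ with $\delta>d$ on $Q$. Then $u<\log(M/d)$ on $K$. Since $E_t$ is Stein, (F1) shows that the open set $O=\{u<\log(M/d)\}$ contains $\widehat K_t$. On $O\cap\pi_t^{-1}(B_i)$ we have
$$\delta\circ\theta_i>c:=md/M,$$
and $c\le d$ is independent of $t$.

**Step 5: the hull is bounded.** Fix $\varepsilon>0$ with $4\varepsilon M<\min(c,r_0)$. On $O\cap\pi_t^{-1}(B_i)$ put
$$\phi_i(e)=\max_{|\lambda|\le\varepsilon}\phi\big(\exp(f_i(x)\lambda\cdot\xi)\,\theta_ie\big)=\max_{v\in V_x,\ \|v\|\le\varepsilon|f_i(x)|}\phi\big(\exp(v)\,\theta_ie\big).$$
The first expression shows that $\phi_i$ is continuous and psh. Clearly $\phi_i\ge\phi\circ\theta_i$.

By (3), eventually $\|\eta_{ij}\|\le\varepsilon m$. Suppose that $|f_j(x)|\ge4|f_i(x)|$ and $\|v\|\le\varepsilon|f_i(x)|$. Then (4) applies at $\theta_je$ and gives
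$$\exp(v)\,\theta_ie=\exp(v*\eta_{ij})\,\theta_je,\qquad\|v*\eta_{ij}\|\le4\varepsilon|f_i(x)|\le\varepsilon|f_j(x)| .$$
Hence the $\phi_i$ satisfy (5), and they glue to a psh function on $O$. On $K$ this function is at most
$$C=\max\{\phi(\exp(\lambda\cdot\xi)q):q\in Q,\ |\lambda|\le\varepsilon M\}.$$
This constant is independent of $t$, and it is finite because $\varepsilon M<d$. By (F1) the same bound holds on $\widehat K_t$. This proves (1), and Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Let $D_{t_\nu}\to D$, and write $\Psi_\nu=\Psi_{t_\nu}$. In the Stein case, $\Omega\Subset X$ denotes a $J_0$-Stein open set, as large as needed. In the projective case take $\Omega=X$ and $\Psi_\nu=\mathrm{id}$. The sets $D'_\nu=\Psi_\nu^{-1}(D_{t_\nu})$ are $J_0$-Stein and converge to $D\cap\Omega$ in $\Omega$.

**The limit $D$ is Stein.** Let $B\Subset\Omega$ be a coordinate ball. The distance functions to the complements of the pseudoconvex sets $D'_\nu\cap B$ converge uniformly to that of $D\cap B$. So $D$ is locally pseudoconvex. Locally pseudoconvex open subsets of Stein manifolds are Stein [DG], and so are locally pseudoconvex proper open subsets of $\mathbb{CP}^n$ [Fu]. The case $D=\mathbb{CP}^n$ cannot occur, since then $D_{t_\nu}=\mathbb{CP}^n$ eventually.

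**Claim.** *For compact $K\subset D$, the hulls $\widehat K_{D_{t_\nu}}$ eventually lie in any given neighbourhood of $\widehat K_D$.*

Let $K'\subset D$ be a compact neighbourhood of $K$. By tameness or compactness of $X$, we can choose $\Omega$ and a compact set $L$ with $K'\subset L\subset\Omega$ such that eventually $\widehat K_{D_{t_\nu}}\subset\Psi_\nu(L)$. By (F1), eventually
$$\Psi_\nu^{-1}\big(\widehat K_{D_{t_\nu}}\big)\subset L\cap\widehat{K'}_{D'_\nu}.\tag{6}$$

Choose holomorphic vector fields $\xi_1,\dots,\xi_N$ on $(X,J_0)$ spanning the tangent space at each point of $L$. Let $\delta_\nu$ be the function of Lemma 6 for $D'_\nu$. For small $c>0$, the points $\exp(\lambda\cdot\xi)x$ with $x\in K'$ and $|\lambda|\le c$ form a compact subset of $D\cap\Omega$. Hence eventually $\delta_\nu\ge c$ on $K'$. By Lemma 6 and (F1), the same inequality holds on $\widehat{K'}_{D'_\nu}$.

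By the implicit function theorem, each $x\in L\setminus D$ has an open neighbourhood $N_x\subset\Omega$ such that
$$N_x\subset\{\exp(\lambda\cdot\xi)x':|\lambda|<c\}\qquad\text{for all }x'\in N_x .$$
Eventually $N_x\not\subset D'_\nu$, and then $\delta_\nu<c$ on $N_x\cap D'_\nu$. Cover $L\setminus D$ by finitely many sets $N_x$. The sets in (6) eventually lie in the compact set $L\setminus\bigcup N_x\subset D$. Since $\Psi_\nu\to\mathrm{id}$, the hulls $\widehat K_{D_{t_\nu}}$ eventually lie in a fixed compact subset of $D$. The proof of Lemma 5, with $D$ in place of $D_0$, gives the claim.

**Sufficiency.** If the family is not tame, there are a compact set $K\subset D_0$, a neighbourhood $U$ of $\widehat K_{D_0}$, and a net $t_\nu\to0$ with $\widehat K_{D_{t_\nu}}\not\subset U$. Pass to a subnet with a limit $D$. If $D_0$ were Runge in $D$, we would have $\widehat K_D=\widehat K_{D_0}$, contradicting the claim.

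**Necessity.** Suppose $D_0$ is not Runge in a limit $D$. By the Oka–Weil theorem there are a compact set $K\subset D_0$ and a point $x\in\widehat K_D\setminus D_0$. Choose an open neighbourhood $W\Subset D$ of $\widehat K_D$ and a compact neighbourhood $K'\subset D_0$ of $K$. By (F1), $x\in\widehat K_W$.

Eventually $\Psi_\nu$ maps $W$ holomorphically into $D_{t_\nu}$ and maps $K$ into $K'$. So $\Psi_\nu(x)\in\widehat{K'}_{D_{t_\nu}}$. These points converge to $x\notin D_0$, and the family is not tame. ∎

## 5. Proof of Theorem 3

The formulas below are modelled on Wermer's map $(z,w)\mapsto(z,zw,zw^2-w)$ [We], with $z$ replaced by $z^k$ in the last two components.

**(a)** Consider the automorphisms
$$g[\alpha,\beta](w,u)=(w',u'),\qquad u'=u+\alpha w^2,\quad w'=w-\beta u' .$$
Choose a smooth function $b\ge0$ with compact support in $(-\frac12,\frac12)$ and $b(0)=1$. If $t>0$ and $|1/t-k|<\frac12$ for an integer $k\ge1$, put
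$$\mu=b(1/t-k),\qquad\alpha_t(z)=\mu\,(4z^2)^k,\qquad\beta_t(z)=\mu\,(4z)^{-k}.$$
For all other $t\in\mathbb R$, put $\mu=\alpha_t=\beta_t=0$. Let $g_t=g[\alpha_t,\beta_t]$.

Cover $\mathbb C$ by $U_0=\{|z|<\frac12\}$ and $U_1=\{|z|>\frac14\}$. On compact subsets of $U_0\cap U_1$, both $(4z^2)^k$ and $(4z)^{-k}$ decay exponentially in $k$. Differentiation in $t$ or $z$ introduces only factors of polynomial growth in $k$. So $\alpha_t$ and $\beta_t$ are smooth on $\mathbb R\times(U_0\cap U_1)$.

Let $\chi(z)$ be smooth, equal to $0$ for $|z|\le0.3$ and to $1$ for $|z|\ge0.4$. On $E=\mathbb C\times\mathbb C^2$, define fibrewise maps over $U_0\cap U_1$ by
$$\tau_{0,t}=g[\chi\alpha_t,\chi\beta_t],\qquad\tau_{1,t}=g_t^{-1}\circ\tau_{0,t}.$$
They extend by the identity over $U_0$ and $U_1$ respectively. Their transition map $g_t$ is holomorphic, so they define complex structures $\widetilde J_t$, smooth in $t$. These are standard for $t=0$, and for all $t$ they are standard outside $\{0.3\le|z|\le0.4\}$. The holomorphic fibre coordinates are $(w,u)$ over $U_1$ and $(w',u')$ over $U_0$.

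Each bundle is trivial. This is clear if $\mu=0$. Otherwise put $s=\alpha_t\beta_t=\mu^2z^k$ and $\kappa=s\beta_t=\mu^34^{-k}$. The functions
$$P=sw=sw'+\kappa u',\qquad Q=w-sw^2-\beta_tu=w'\tag{7}$$
are globally holomorphic. They are fibre coordinates over $U_0$ because $\kappa\ne0$, and over $U_1$ because $s$ and $\beta_t$ have no zeros there. In particular $(E,\widetilde J_t)\cong\mathbb C^3$ is Stein.

For $t=1/k$, the global holomorphic section $(P,Q)=(1,0)$ is given over $U_1$ by $(w,u)=(z^{-k},0)$. Over the unit circle it lies in the fixed compact set
$$K=\{|z|=|w|=1,\ u=0\}.$$
By the maximum principle, the $\widetilde J_{1/k}$-hull of $K$ contains the point $\big(\frac34,(\frac43)^k,0\big)$. These points tend to infinity, so the family is not tame at $0$.

**(b)** After adding a constant to $z$, we may assume $\{|z|\le1\}\subset S$. Give $z^{-1}(S)\cong S\times\mathbb C^2\times N$ the product of $\widetilde J_t$ with the structure of $N$, and leave the rest of $Y$ unchanged. This defines a smooth family $J_t$ on $Y$. The discs from (a), times a point of $N$, show that the hulls of a fixed compact set are unbounded as $t\to0$.

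It remains to see that $(Y,J_t)$ is affine. The maps $g_t^{\pm1}$ are regular for $z\ne0$. So $(Y,J_t)$ is the complex manifold of the variety obtained by gluing $Y\setminus z^{-1}(0)$ to $S\times\mathbb C^2\times N$ over $S\setminus\{0\}$, by means of $g_t\times\mathrm{id}$. Its morphism $z$ to the affine line has affine preimages over the two sets of the cover $\{\mathbb C^*,S\}$. It is therefore an affine morphism, and the variety is affine.

**(c)** Over $S=\{x\neq0\}$, the functions $(x,w,u)$ identify $\mathrm{KR}$ with $S\times\mathbb C^2$. So (b) applies with $z=x-2$.

Fix $t$ with $\mu\ne0$. Choose zero-free entire functions $\tilde s,\tilde\beta$ which agree with $s,\beta_t$ modulo $x^2$ at $x=0$. Define new fibre coordinates $(\tilde w,\tilde u)$ over $S$ by
$$P=\tilde s\tilde w,\qquad Q=\tilde w-\tilde s\tilde w^2-\tilde\beta\tilde u .$$
Then $(x,\tilde w,\tilde u)$ is a biholomorphism from $(\mathrm{KR},J_t)|_S$ onto $\mathrm{KR}|_S$. Near $x=0$, by (7), the change $(w,u)\mapsto(\tilde w,\tilde u)$ and its inverse are holomorphic and equal to the identity modulo $x^2$. Hence
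$$\tilde y=y-x^{-2}(\tilde w^2+\tilde u^3-w^2-u^3)$$
extends holomorphically across $x=0$, and the same holds for the inverse map. Thus $(\mathrm{KR},J_t)\cong\mathrm{KR}$. ∎

## 6. Proof of Theorem 4

We first place a non-Runge embedding in an arbitrarily small neighbourhood of a boundary point. The dumbbell construction follows the idea of exposing boundary points [DFW]. Let $\mathbb B\subset\mathbb C^n$ be the unit ball and $\mathbb D$ the unit disc. Write $z=(z_1,z')$ and $p=(1,0)$.

**Lemma 7.** *Let $B_*\subset\mathbb B$ be a ball tangent to $b\mathbb B$ at $p$, and let $\varepsilon>0$. There are an injective holomorphic map $\Gamma:\mathbb B\to\mathbb C^n$ with $\sup_{\mathbb B}|\Gamma-\mathrm{id}|<\varepsilon$, and a compact set $K\subset B_*\cap\{|z-p|<\varepsilon\}$, such that the polynomial hull of $\Gamma(K)$ contains a point $q\notin\Gamma(\mathbb B)$.*

*Proof.* For small $r>0$, put $c=1+2r$, $I=[1,1+r]$ and $\Delta_1=\{|w_1-c|<r\}$. Define
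$$C_0=\overline{\mathbb D}\times\{|w'|\le2\},\qquad C_1=\overline\Delta_1\times\{|w'|\le2\sqrt r\},\qquad \Sigma=C_0\cup(I\times\{0\})\cup C_1 .$$
Let $K_1$ and $K_2$ be the closed balls about $(c,0)$ of radii $r/2$ and $r/4$.

*An embedding of the dumbbell $\Sigma$.* Wold [Wo] constructed an injective holomorphic map $\mathbb C^2\to\mathbb C^2$ with non-Runge image. Take its product with the identity, and compose with affine maps on both sides. This gives an injective holomorphic map $F:\mathbb C^n\to\mathbb C^n$ such that

* $F(C_1)$ lies in the open ball of radius $r$ about $(c,0)$, and
* the polynomial hull of $F(K_2)$ contains a point $q\notin F(\mathbb C^n)$.

Every holomorphic map sufficiently close to $F$ on $K_1$ maps $K_1$ onto a set containing $F(K_2)$. Let $F^*$ be a Taylor polynomial of $F$ so close to $F$ that it has this property with room to spare, is injective near $C_1$, and maps $C_1$ into the same ball minus $q$.

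Choose a smooth embedded arc $\gamma:I\to\{|w-p|<4r\}$ whose interior avoids $C_0\cup F^*(C_1)\cup\{q\}$. We require $\gamma(w_1)=(w_1,0)$ near $1$ and $\gamma(w_1)=F^*(w_1,0)$ near $1+r$. Complete $\gamma'$ to a smooth complex frame $(\gamma',M)$, where $M$ agrees near the endpoints with the $w'$-derivatives of the identity and of $F^*$. This is possible because the space of completions of a nonzero vector to a complex frame is connected.

We can now form a map, polynomial in $w'$, which equals the identity over $\overline{\mathbb D}$, equals $F^*$ over $\overline\Delta_1$, and has the form $\gamma(w_1)+M(w_1)w'+O(|w'|^2)$ over $I$. Interpolating the higher coefficients smoothly along $I$, we make all coefficients $C^1$ on $\overline{\mathbb D}\cup I\cup\overline\Delta_1$ and holomorphic in its interior. Approximate them in $C^1$ by polynomials, by applying Mergelyan's theorem to their derivatives and integrating.

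The model map is bi-Lipschitz on $\Sigma$ and has invertible differential there. A close approximation $\Theta$ has the same properties, so it is injective near $\Sigma$. On a small neighbourhood $O$ of $\Sigma$, the map $\Theta$ is therefore injective, omits $q$, and differs from the identity by at most a constant times $\sqrt r$. The polynomial hull of $\Theta(K_1)$ contains $q$.

*Mapping the ball into $O$.* For $0<\sigma\ll r$, consider the Jordan domain
$$\Delta=\mathbb D\cup\Delta_1\cup\{\operatorname{dist}(\cdot,I)<\sigma\}.$$
Let $f:\mathbb D\to\Delta$ be the Riemann map with $f(0)=0$ and $f'(0)>0$. Its Roper–Suffridge extension [RS],
$$R(z)=\big(f(z_1),\sqrt{f'(z_1)}\,z'\big),\qquad \sqrt{f'(0)}>0,$$
maps $\mathbb B$ biholomorphically onto $\{w_1\in\Delta,\ |w'|^2<\varrho(w_1)\}$, where $\varrho(f(\zeta))=(1-|\zeta|^2)|f'(\zeta)|$. By the Schwarz lemma and Koebe's theorem,
$$\operatorname{dist}(\cdot,b\Delta)\le\varrho\le4\operatorname{dist}(\cdot,b\Delta).$$
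So $R(\mathbb B)\subset O$ for small $\sigma$. Fix such a $\sigma$ and put $\Gamma=\Theta\circ R$.

As $r\to0$, suitable parametrisations of the curves $b\Delta$ converge uniformly to that of the unit circle. By Radó's theorem [P, Theorem 2.11], $f\to\mathrm{id}$ uniformly on $\mathbb D$. Hence $\sqrt{f'}\to1$ locally uniformly. Where $|z_1|$ is near $1$, both $z'$ and $\sqrt{f'}z'$ are small, because the Schwarz–Pick lemma gives
$$|f'(z_1)|\,|z'|^2\le(1-|z_1|^2)|f'(z_1)|\le1-|z_1|^2+\sup|f-\mathrm{id}| .$$
Thus $R$, and with it $\Gamma$, tends to the identity uniformly on $\mathbb B$.

*The compact set.* On $K_1$ we have $\varrho\ge r/2$, so $|w'|^2\le(r/2)\varrho$. Hence $K_1\subset R(\mathbb B)$. The compact set $K=R^{-1}(K_1)$ tends to $p$ as $r\to0$, and $|z'|^2\le r(1-|z_1|)$ on it.

By symmetry, $f^{-1}(c)\in(0,1)$. For $z\in K$, the Schwarz lemma for $f^{-1}|_{\Delta_1}$ places $z_1$ within pseudohyperbolic distance $\frac12$ of this point. This implies $|1-z_1|\le4(1-|z_1|)$. Therefore
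$$|z-p|^2\le(4|1-z_1|+r)(1-\operatorname{Re}z_1)\qquad\text{on }K .$$
If $B_*$ has radius $b$, then $B_*=\{|z-p|^2<2b(1-\operatorname{Re}z_1)\}$. So $K\subset B_*$ for small $r$. Since $\Gamma(K)=\Theta(K_1)$, the lemma follows. ∎

**A non-Runge embedding of $D$.** Let $J$ be the ambient complex structure and $\rho$ a defining function of $D$. By Narasimhan's lemma and a rescaling, we can choose $\rho$ and a coordinate ball $U$ about a boundary point, with coordinates $p$, such that $\rho$ is strictly convex on $U$ and $\overline D\cap U\subset\mathbb B\cup\{p\}$. The set $D\cap U$ contains a ball $B_*$ tangent at $p$.

Put $h=1-\operatorname{Re}z_1$. Choose $a>0$ small, and then $\eta>0$ small. Then
$$C=\{z\in U:\rho\le2\eta,\ h\le4a\}\qquad\text{and}\qquad N=C\cap\{h\ge a\}$$
are compact and convex, $N\subset\mathbb B$, and $D'=\{\rho<\eta\}$ is a strongly pseudoconvex collar extension of $D$.

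Let $\chi$ be a smooth function of $h$, equal to $1$ for $h\le2a$ and to $0$ for $h\ge3a$. With $\Gamma,K,q$ from Lemma 7, define
$$\Phi=\mathrm{id}+\chi\,(\Gamma-\mathrm{id})\ \text{ on }(D\cap C)\cup N,\qquad\Phi=\mathrm{id}\ \text{ on }D\setminus C .$$
As $\varepsilon\to0$, this map tends to the identity uniformly on $D$, and in $C^\infty$ on $N$ and on compact subsets of $D$. Take $\varepsilon$ small. Then $\Phi|_N$ is an embedding and $\Phi(D)\subset D'$.

Two points of $D$ with the same image are close to each other. So both lie where $\Phi=\Gamma$, or both lie in $N$, or both lie where $\Phi=\mathrm{id}$. Hence $\Phi:D\to D'$ is a smooth open embedding.

The set $\overline{D'}\cap C\cap\{3a/2\le h\le7a/2\}$ lies in the interior of $\Phi(N)$. Put $J'=(\Phi|_N)_*J$ on this set, and $J'=J$ on the rest of $\overline{D'}$. The two definitions agree near the two levels of $h$, because $\Phi$ is holomorphic there. So $J'$ is a complex structure, and $\Phi:(D,J)\to(D',J')$ is holomorphic.

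As $\varepsilon\to0$, $J'\to J$ in $C^\infty(\overline{D'})$. For small $\varepsilon$, the domain $(D',J')$ therefore has strongly pseudoconvex boundary and carries a strictly psh function on its closure. By Grauert's solution of the Levi problem it is Stein.

A fixed small ball about $p$ lies in $D'$, has $J'=J$, and contains $\Gamma(K)$. Hence
$$q\in\widehat{\Phi(K)}_{(D',J')}\setminus\Phi(D).\tag{8}$$
Here $q\notin\Phi(D)$ because a preimage of $q$ would lie near $p$, where $\Phi=\Gamma$.

The map $\Phi$ is smoothly isotopic, through open embeddings $D\to D'$, to a diffeomorphism onto $D'$. To see this, fix in advance a collar isotopy from $\mathrm{id}_D$ to an embedding $j$ with $j(D)\Subset D$. Then $\Phi$ is isotopic to $\Phi\circ j$. For small $\varepsilon$, the embeddings $(\mathrm{id}+s\chi(\Gamma-\mathrm{id}))\circ j$, $0\le s\le1$, join $\Phi\circ j$ to $j$. Finally, stretching the collar joins $j$ to a diffeomorphism onto $D'$. Denote the whole isotopy by $e_s$, with $e_0(D)=D'$ and $e_1=\Phi$.

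**The holomorphic family.** Put
$$Z=(\mathbb C^*\times D')\cup(\{0\}\times\Phi(D)).$$
This is an open subset of $\mathbb C\times(D',J')$. Its projection to $\mathbb C$ is a holomorphic submersion with Stein fibres, and the central fibre is biholomorphic to $D$.

To trivialise it smoothly we cut off the isotopy, as in [FS, proof of Theorem 4.1]. Let $\psi:D\to[1,\infty)$ be a smooth exhaustion. Let $\chi_0$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\in\mathbb C^*$, define a time-dependent vector field on $D'$ by
$$V_{t,s}(e_s(x))=\chi_0\big(|t|^2\psi(x)\big)\,\partial_se_s(x),$$
extended by zero. It has compact support. Let $H_t$ be its flow from $s=0$ to $s=1$.

The map $\Xi_t=H_t\circ e_0$ is a diffeomorphism $D\to D'$, smooth in $t$, and it equals $\Phi$ on $\{\psi\le|t|^{-2}\}$. With $\Xi_0=\Phi$, the map $(t,x)\mapsto(t,\Xi_t(x))$ is therefore a diffeomorphism $\mathbb C\times D\to Z$.

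Let $J_t=\Xi_t^*J'$, so that $J_0=J$. For small $t\ne0$ we have $\Xi_t(K)=\Phi(K)$. By (8), the point $\Xi_t^{-1}(q)$ lies in the $J_t$-hull of $K$ and satisfies $\psi>|t|^{-2}$. The hulls thus leave every compact set, and the family is not tame at $0$. ∎
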